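\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linktoc=page]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rex}{\operatorname{End}^{\mathrm{rex}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\can}{\operatorname{can}}
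\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\mop}{\mathrm{mop}}
\newcommand{\ld}[1]{{}^{\vee}\!#1}
\newcommand{\act}{\triangleright}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[Left Ideals and Morita Equivalence]{Left Ideals and Morita Equivalence\\ for Finite Pre-Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'ecoppet and Stroi\'nski proved that a finite pre-tensor category is Morita equivalent to a finite tensor category exactly when its Drinfeld center is a finite tensor category. We give a short, self-contained proof. The Morita equivalence is the left ideal generated by a simple subobject of the monoidal unit. A Perron--Frobenius count shows that this ideal is an exact module category, and a categorical form of Rieffel's proof of the Wedderburn theorem shows that it is invertible. The argument works over any field, and the only property of the center that it needs is the simplicity of the unit.
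\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.25em}

\section{Introduction}

The Morita theory of finite tensor categories goes back to Etingof and Ostrik \cite{EO}, who showed that the Drinfeld center of such a category is again a finite tensor category and depends only on its Morita class. Rigidity, however, is lost under some natural constructions. The bimodules over a non-semisimple finite dimensional algebra, for example, form a monoidal category whose tensor product is only right exact. Its projective objects still have duals, and finite monoidal categories with these two properties are called \emph{pre-multitensor}, or \emph{pre-tensor} when the unit is indecomposable. They appear in the work of Brochier, Jordan and Snyder on higher Morita categories \cite{BJS}.

The bimodule category just mentioned is Morita equivalent to the category of vector spaces, so its lack of rigidity can be repaired within its Morita class. D\'ecoppet and Stroi\'nski \cite{DS} discovered that the Drinfeld center decides when such a repair is possible, and used this to determine the fully dualizable finite pre-tensor categories. The purpose of this note is to give an elementary proof of their criterion.

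\subsection{Results}

Let $\Bbbk$ be any field. We call a nonzero finite pre-multitensor category $\cC$ \emph{simple} if its unit has no quotient in $\cZ(\cC)$ other than zero and itself (Definition~\ref{def:simple}).

\begin{theorem}\label{thm:main}
For a finite pre-multitensor category $\cC$, and in particular for a finite pre-tensor category, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cC$ is Morita equivalent to a finite tensor category;
\item $\cZ(\cC)$ is a finite tensor category;
\item $\cC$ is simple.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:multi}
A finite pre-multitensor category is Morita equivalent to a finite multitensor category if and only if its Drinfeld center is rigid.
\end{theorem}

Over a perfect field, the equivalence of (a) and (b) is \cite[Theorem 1.1]{DS}, and Theorem~\ref{thm:multi} is proved in \cite[Section 4.3]{DS}. Condition (c) and the passage to arbitrary fields are by-products of the proof given here.

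The substance lies in the implication from (c) to (a). We choose a simple subobject $L\subseteq\one$, and let $\cM\subseteq\cC$ consist of the subquotients of the objects $P\otimes L$ with $P$ projective. There are three steps.
\begin{enumerate}
\item The sum of the images of all morphisms $A\otimes X\otimes B\to\one$, for fixed $X$, is a central subobject of $\one$. By simplicity, it is either $0$ or $\one$ (Lemma~\ref{lem:trace}).
\item Taking $X$ projective in (1) produces a matrix with positive entries. Its Perron--Frobenius eigenvectors show that $\cM$ is an exact module category (Proposition~\ref{prop:exact}). Its dual is then a finite tensor category (Proposition~\ref{prop:dual}).
\item Taking $X=L$ in (1) shows that $\cM$ generates $\cC$ as a right ideal. This formally implies that $\cC$ is its own double dual with respect to $\cM$ (Proposition~\ref{prop:rieffel}).
\end{enumerate}

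\subsection{Relation to Earlier Work}

The proof in \cite{DS} first establishes a combinatorial property of $\cC$ called discreteness. It then extends to discrete pre-multitensor categories the theory of radicals of Coulembier, Stroi\'nski and Zorman \cite{CSZ}, including their correspondence between stable ideals of morphisms and ideals of algebra objects. The resulting exactness criterion is applied both over $\cC$ and over $\cC\boxtimes\cC^{\mop}$, and a Morita theorem for algebras in $\cC$ finishes the argument. We use no result of \cite{DS} or \cite{CSZ}, and we need no module radicals, quotient module categories, algebra objects or Deligne products.

Several ideas are nevertheless borrowed. The plan of looking for an exact module category is that of \cite{DS}, as is the idea of testing $\cC$ against quotients of the unit in $\cZ(\cC)$. Subquotients of the objects $P\act L$ are used in \cite{CSZ} to describe the modules over an algebra modulo its radical. Proving projectivity by Perron--Frobenius theory is a method from 2-representation theory, see \cite[Lemma 12]{MM} and \cite[Theorem 11]{KMMZ}, on which \cite{CSZ} builds. Proposition~\ref{prop:dual} adapts arguments of \cite{EO} in the same way as \cite[Section 4.1]{DS}. Finally, Proposition~\ref{prop:rieffel} categorifies Rieffel's proof \cite{Ri} that a simple ring is the double centralizer of any nonzero left ideal.

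\section{Preliminaries}

All categories and functors are $\Bbbk$-linear. An abelian category is \emph{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra. We use two standard facts, see \cite[Section 1]{DSPS}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A left exact functor between finite categories has a left adjoint. A right exact one has a right adjoint, which is exact if the given functor preserves projective objects.
\item\label{F2} An abelian category is finite if it admits an exact faithful functor to a finite category, and this functor has a left adjoint. Indeed, lengths and dimensions of Hom-spaces are then finite, and the left adjoint carries a projective generator to a projective generator.
\end{enumerate}

\subsection{Finite Pre-Tensor Categories}

We suppress associators and unitors, and follow the conventions of \cite{DS}. Thus a right dual $V^\vee$ comes with $\ev\colon V\otimes V^\vee\to\one$ and $\coev\colon\one\to V^\vee\otimes V$, and a left dual $\ld V$ with $\ev\colon\ld V\otimes V\to\one$ and $\coev\colon\one\to V\otimes\ld V$. When they exist, there are adjunctions
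\[
\ld V\otimes-\ \dashv\ V\otimes-\ \dashv\ V^\vee\otimes-\,.
\]

\begin{definition}
A \emph{finite pre-multitensor category} is a finite monoidal category in which $\otimes$ is right exact in each variable and every projective object has a left and a right dual. It is \emph{pre-tensor} if $\one$ is indecomposable, \emph{multitensor} if every object has both duals, and \emph{tensor} if it is multitensor and $\one$ is simple.
\end{definition}

For the rest of the paper, $\cC$ is a finite pre-multitensor category, $P_1,\dots,P_n$ represent its indecomposable projective objects, and $G$ is a projective generator admitting an epimorphism $G\onto\one$. If $P$ is projective, then $P\otimes-$ and $-\otimes P$ have adjoints on both sides, so they are exact.

\begin{lemma}\label{lem:proj}
If $V$ has a right dual and $P$ is projective, then $V\otimes P$ is projective. In particular, tensor products of projective objects are projective.
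\end{lemma}

\begin{proof}
The functor $\Hom(V\otimes P,-)\cong\Hom(P,V^\vee\otimes-)$ is right exact.
\end{proof}

\subsection{Finite Module Categories}

A $\cC$-module category $\cM$ is \emph{finite} if it is a finite category and the action $\act$ is right exact in each variable. In that case $G\act-$ is exact, and it is faithful because of the natural epimorphism $G\act N\onto N$. Hence it reflects exactness. We write $\Rex_{\cC}(\cM)$ for the monoidal category of right exact module endofunctors.

The next lemma is well known, see \cite[Lemma 2.10]{DSPS} and \cite[Lemma 4.2]{BJS}.

\begin{lemma}\label{lem:strong}
A right exact lax or oplax module functor $F$ between finite $\cC$-module categories is strong. Consequently, if a left or right adjoint of a module functor is right exact, then the adjunction is one of module functors.
\end{lemma}

\begin{proof}
Let $P$ be projective. By the zigzag identities, the structure morphism at $(P,N)$ is inverted, in the lax and the oplax case respectively, by
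\begin{gather*}
F(P\act N)\to P\act\ld P\act F(P\act N)\to P\act F(\ld P\act P\act N)\to P\act F(N)\,,\\
P\act F(N)\to P\act F(P^\vee\act P\act N)\to P\act P^\vee\act F(P\act N)\to F(P\act N)\,.
\end{gather*}
Both $X\act F(N)$ and $F(X\act N)$ are right exact in $X$, so a projective presentation of $X$ gives the general case. For the second assertion, taking mates makes a left adjoint of a module functor oplax and a right adjoint lax, compatibly with the unit and counit \cite{Ke}.
\end{proof}

\begin{definition}
A \emph{left ideal} of $\cC$ is a full subcategory closed under finite direct sums, subquotients, and the functors $X\otimes-$ for $X\in\cC$.
\end{definition}

A left ideal $\cM$ is an abelian subcategory with exact inclusion, and the largest quotient of $G$ lying in $\cM$ is a projective generator of $\cM$. So $\cM$ is a finite $\cC$-module category.

\subsection{Morita Equivalence and Drinfeld Centers}

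\begin{definition}
Finite pre-multitensor categories $\cC$ and $\cD$ are \emph{Morita equivalent} if there is a finite $\cC$-$\cD$-bimodule category $\cM$ for which the action functors $\cD^{\mop}\to\Rex_{\cC}(\cM)$ and $\cC\to\Rex_{\cD}(\cM)$ are equivalences. Here $\mop$ indicates the reversed tensor product.
\end{definition}

The objects of the Drinfeld center $\cZ(\cC)$ are objects $U$ of $\cC$ with a half-braiding, that is, with isomorphisms $U\otimes X\cong X\otimes U$ which are natural and multiplicative in $X$. We recall the usual argument for the easy direction of our theorems, compare \cite[Corollary 3.35]{EO}.

\begin{proposition}\label{prop:easy}
If $\cC$ is Morita equivalent to a finite multitensor, respectively tensor, category $\cD$, then $\cZ(\cC)$ is a finite multitensor, respectively tensor, category.
\end{proposition}

\begin{proof}
Let $\cM$ be a Morita equivalence. A right exact bimodule endofunctor of $\cM$ amounts to an object $\Phi$ of $\Rex_{\cD}(\cM)\simeq\cC$ with isomorphisms $\Phi\circ(X\act-)\cong(X\act-)\circ\Phi$ in $\Rex_{\cD}(\cM)$ that are natural and multiplicative in $X\in\cC$. These endofunctors therefore form a monoidal category equivalent to $\cZ(\cC)$ and, by symmetry, to $\cZ(\cD^{\mop})$.

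It remains to recall why the center of a finite multitensor category is one. It is rigid, as duals inherit half-braidings. It is abelian with exact faithful forgetful functor, as $\otimes$ is exact. In particular, its unit is simple if the underlying object is. Finally, the forgetful functor has the left adjoint $X\mapsto\int^Y\ld Y\otimes X\otimes Y$ whenever this coend exists \cite{BV}. It does exist, being computable on a projective generator, so \ref{F2} applies.
\end{proof}

\section{Simple Finite Pre-Tensor Categories}

\subsection{Traces in the Unit}

\begin{definition}\label{def:simple}
We say that $\cC$ is \emph{simple} if $\cC\neq0$ and every morphism $q\colon\one\to U$ of $\cZ(\cC)$ that is an epimorphism in $\cC$ is zero or invertible.
\end{definition}

The main argument uses simplicity only through the following lemma.

\begin{lemma}\label{lem:trace}
Let $\cC$ be simple, and let $X\in\cC$. If there is a nonzero morphism $A\otimes X\otimes B\to\one$ for some $A,B\in\cC$, then there is an epimorphism $P\otimes X\otimes Q\onto\one$ with $P$ and $Q$ projective.
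\end{lemma}

\begin{proof}
For $N\in\cC$, let $\Tr(N)\subseteq N$ be the sum of the images of all morphisms $A\otimes X\otimes B\to N$, with $A$ and $B$ arbitrary. Finitely many of them suffice, as $N$ has finite length. Put $T:=\Tr(\one)$. We claim that, for $P$ projective,
\begin{equation}\label{eq:trace}
P\otimes T=\Tr(P)=T\otimes P\quad\text{as subobjects of }P\,.
\end{equation}
The inclusion $P\otimes T\subseteq\Tr(P)$ holds because $P\otimes-$ is exact. Conversely, any $f\colon A\otimes X\otimes B\to P$ factors through $P\otimes f'$, where $f'\colon\ld P\otimes A\otimes X\otimes B\to\one$ is the mate of $f$. As $f'$ lands in $T$, the morphism $f$ lands in $P\otimes T$. The second equality is symmetric.

Let $q\colon\one\onto U:=\one/T$ be the projection. For any $N$, the kernels of the epimorphisms $q\otimes N$ and $N\otimes q$ are the images in $N$ of $T\otimes N$ and $N\otimes T$. Choose $P\onto N$ with $P$ projective. By right exactness of $\otimes$ and \eqref{eq:trace}, both kernels equal the image of $\Tr(P)$. Hence there is a unique isomorphism
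\[
\gamma_N\colon U\otimes N\to N\otimes U\qquad\text{with}\qquad\gamma_N\circ(q\otimes N)=N\otimes q\,.
\]
Precomposing with the epimorphisms $q\otimes N$ and $q\otimes N\otimes N'$ shows that $\gamma$ is natural and multiplicative. Thus $q$ is a morphism of $\cZ(\cC)$. It is not invertible since $T\neq0$, so it is zero, and $T=\one$.

We obtain finitely many morphisms $A_i\otimes X\otimes B_i\to\one$ that are jointly epic. Now take projective objects $P\onto\bigoplus_iA_i$ and $Q\onto\bigoplus_iB_i$.
\end{proof}

\begin{corollary}\label{cor:positive}
If $\cC$ is simple, then $P_i$ is a direct summand of $G\otimes P_j\otimes G$ for all $i$ and $j$.
\end{corollary}

\begin{proof}
The evaluation $P_j\otimes P_j^\vee\to\one$ is nonzero, so there is an epimorphism $P\otimes P_j\otimes Q\onto\one$ with $P,Q$ projective. Tensoring with $P_i$ gives an epimorphism $(P_i\otimes P)\otimes P_j\otimes Q\onto P_i$, which splits. As $P_i\otimes P$ and $Q$ are summands of direct sums of copies of $G$, the Krull--Schmidt theorem concludes.
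\end{proof}

\subsection{Rigid Centers}

The next result is needed only for Theorem~\ref{thm:multi}. Its proof is a variant of that of \cite[Proposition 1.17]{DM}.

\begin{lemma}\label{lem:blocks}
If $\cZ(\cC)$ is rigid, then $\cC$ is a finite direct sum of simple finite pre-multitensor categories.
\end{lemma}

\begin{proof}
The algebra $\End_{\cZ(\cC)}(\one)$ is finite dimensional and commutative, and its elements $\epsilon$ satisfy $\epsilon\otimes X=X\otimes\epsilon$. Its primitive idempotents therefore split $\cC$, and with it $\cZ(\cC)$, into a direct sum of monoidal categories. So we may assume that $\cC\neq0$ and that $0$ and $1$ are the only idempotents, and we must show that $\cC$ is simple.

Let $q\colon\one\to U$ be a morphism of $\cZ(\cC)$ that is epic in $\cC$, and set $j:=\ev\circ(q\otimes U^\vee)\colon U^\vee\to\one$. For any $g\colon X\to U^\vee$ in $\cC$, we have $jg=\ev\circ(U\otimes g)\circ(q\otimes X)$, which vanishes only if $g$ does. Thus $j$ is monic in $\cC$, and hence so is $q\otimes U^\vee$. By the interchange law,
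\[
qj=(U\otimes j)\circ(q\otimes U^\vee)=(j\otimes U)\circ(U^\vee\otimes q)\,.
\]
The first factorization consists of monomorphisms, as $U\otimes-$ is exact. The second consists of epimorphisms, because $j\otimes U=(\ev\otimes U)\circ(q\otimes U^\vee\otimes U)$ and $\ev\otimes U$ is split epic. So $qj$ is invertible, and $\epsilon:=j(qj)^{-1}q$ is an idempotent of $\End_{\cZ(\cC)}(\one)$ with $q\epsilon=q$. If $\epsilon=0$, then $q=0$. If $\epsilon=1$, then $q$ is invertible.
\end{proof}

\section{Exact Module Categories}

\subsection{The Left Ideal Generated by a Simple Object}

Following \cite{EO}, a finite $\cC$-module category $\cM$ is \emph{exact} if $P\act N$ is projective in $\cM$ for all projective $P\in\cC$ and all $N\in\cM$.

Given a simple object $L\in\cC$, let $\cM_L\subseteq\cC$ be the full subcategory of subquotients of the objects $P\otimes L$ with $P$ projective. It contains $L$, and it is a left ideal. Indeed, if $N$ is a subquotient of $P\otimes L$ and $Q\onto X$ with $Q$ projective, then $X\otimes N$ is a quotient of $Q\otimes N$, which is a subquotient of $(Q\otimes P)\otimes L$.

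We will use the Perron--Frobenius theorem in the following form: a real square matrix with positive entries has an eigenvalue whose left and right eigenspaces are lines spanned by vectors with positive entries \cite[Theorem 3.2.1]{EGNO}.

\begin{proposition}\label{prop:exact}
If $\cC$ is simple, then $\cM_L$ is an exact $\cC$-module category.
\end{proposition}

\begin{proof}
Let $K$ be the real split Grothendieck group of the projective objects of $\cC$, with basis $[P_1],\dots,[P_n]$. The object $V:=G\oplus\ld G$ has a right dual, so Lemma~\ref{lem:proj} provides commuting operators on $K$ given by
\[
\ell[P]:=[V\otimes P]\qquad\text{and}\qquad r[P]:=[P\otimes G]\,.
\]
By Corollary~\ref{cor:positive}, the matrix of $\ell r$ has positive entries. Let $e=\sum_ie_i[P_i]\in K$ and $d\in K^*$ be its Perron--Frobenius eigenvectors, so that all $e_i$ and $d[P_i]$ are positive. Since $\ell$ commutes with $\ell r$, both are eigenvectors of $\ell$, and the two eigenvalues agree because $d(e)>0$. Thus
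\[
\ell e=\lambda e\qquad\text{and}\qquad d\circ\ell=\lambda d\qquad\text{for some }\lambda\in\mathbb{R}\,.
\]

For $Y\in\cC$, let $\pi_Y\colon P_Y\onto Y$ be a projective cover in $\cC$, and put $t(Y):=d[P_Y]$. This function is additive on direct sums. The morphism $V\otimes\pi_Y$ is an epimorphism with projective source, so $P_{V\otimes Y}$ is a summand of $V\otimes P_Y$. Applying $d$, we get
\begin{equation}\label{eq:ineq}
t(V\otimes Y)\leq\lambda\,t(Y)\,,
\end{equation}
with equality if and only if $V\otimes\pi_Y$ is a projective cover.

Fix $N\in\cM_L$, and define $\varphi\in K^*$ by $\varphi[P]:=t(P\otimes N)$. By \eqref{eq:ineq}, the functional $\lambda\varphi-\varphi\circ\ell$ is nonnegative on each $[P_i]$. But it vanishes on $e$, whose coefficients are all positive, so it is zero. In other words, equality holds in \eqref{eq:ineq} for $Y=P\otimes N$, whenever $P$ is projective.

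For such $Y$, the morphism $V\otimes\pi_Y$ is a projective cover, and hence so is its summand $\ld G\otimes\pi_Y$. As $L$ is simple, every morphism $\ld G\otimes P_Y\to L$ therefore factors through $\ld G\otimes\pi_Y$. By adjunction, every morphism $P_Y\to G\otimes L$ factors through $\pi_Y$. Now, the objects $Z$ such that every morphism $P_Y\to Z$ kills $\ker\pi_Y$ are closed under finite direct sums and subobjects, and also under quotients since $P_Y$ is projective. They include $G\otimes L$, hence all of $\cM_L$. Consequently, on $\cM_L$, the functor $\Hom(Y,-)$ is isomorphic to the exact functor $\Hom(P_Y,-)$. That is, $Y=P\otimes N$ is projective in $\cM_L$.
\end{proof}

\subsection{The Dual Category}

\begin{proposition}\label{prop:dual}
If $\cM:=\cM_L$ is exact, then $\cE:=\Rex_{\cC}(\cM)$ is a finite tensor category.
\end{proposition}

\begin{proof}
We first show that $\cE$ is rigid. Let $F\in\cE$. The functor $G\otimes-$ turns short exact sequences in $\cM$ into short exact sequences of projective objects, which split. So $G\otimes F(-)\cong F(G\otimes-)$ is exact, and therefore $F$ is exact. A projective object $N$ of $\cM$ is a summand of $G\otimes N$, and $F(G\otimes N)\cong G\otimes F(N)$ is projective, so $F$ also preserves projective objects. By \ref{F1}, the functor $F$ has a left and a right adjoint, both right exact. By Lemma~\ref{lem:strong}, they are duals of $F$ in $\cE$.

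Next, let $\alpha$ be a morphism of $\cE$. Its pointwise cokernel is a right exact module functor, so it is exact by the above. The snake lemma then shows that the pointwise kernel is exact. The kernel inherits a lax module structure, so it lies in $\cE$ by Lemma~\ref{lem:strong}. Thus $\cE$ is abelian, and the functor
\[
\omega\colon\cE\to\cM\,,\qquad F\mapsto F(L)\,,
\]
is exact. If $F(L)=0$, then the exact functor $F$ kills every $P\otimes L$ and so is zero. Hence $\omega$ is faithful. As it sends the unit of $\cE$ to the simple object $L$, that unit is simple.

By \ref{F2}, it remains to find a left adjoint of $\omega$. The module functor $-\otimes L\colon\cC\to\cM$ preserves projective objects because $\cM$ is exact. By \ref{F1} and Lemma~\ref{lem:strong}, it has an exact right adjoint $H$ as a module functor. For $N\in\cM$ and $F\in\cE$, taking mates and then evaluating at $\one$ gives natural isomorphisms
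\[
\Hom_{\cE}\big(H(-)\otimes N,\,F\big)\cong\Hom_{\operatorname{Fun}_{\cC}(\cC,\cM)}\big(-\otimes N,\,F(-\otimes L)\big)\cong\Hom_{\cM}\big(N,F(L)\big)\,.\qedhere
\]
\end{proof}

\subsection{The Double Dual}

Let $\cM$ be any left ideal of $\cC$, and let $\cE:=\Rex_{\cC}(\cM)$ act on $\cM$ by evaluation. An object of $\Rex_{\cE}(\cM)$ is a right exact functor $\Phi$ with isomorphisms $c_F\colon\Phi F\to F\Phi$ that are natural and multiplicative in $F\in\cE$. The canonical monoidal functor is
\[
\can\colon\cC\to\Rex_{\cE}(\cM)\,,\qquad X\mapsto X\otimes-\,,
\]
where $c_F$ is given by the module structure $s^F_{X,N}\colon X\otimes F(N)\to F(X\otimes N)$ of $F$. As in \cite{Ri}, the point is that $\cE$ contains the right multiplications by the objects of $\cM$.

\begin{lemma}\label{lem:rieffel}
Let $R\in\cM$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any morphism $\alpha\colon\can(X)\to\can(Y)$ satisfies $\alpha_{R\otimes N}=\alpha_R\otimes N$ for all $N\in\cM$.
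\item For any $\Phi\in\Rex_{\cE}(\cM)$, we have $\Phi\circ\can(R)\cong\can(\Phi(R))$ in $\Rex_{\cE}(\cM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sending $N$ to $\rho_N:=-\otimes N$ defines a functor $\cM\to\cE$. Part (i) is the compatibility of $\alpha$ with $\rho_N$, evaluated at $R$. For (ii), consider the isomorphisms
\[
\theta_N:=(c_{\rho_N})_R\colon\Phi(R\otimes N)\to\Phi(R)\otimes N\,,
\]
which are natural in $N$. For $F\in\cE$, the coherence axiom of $s^F$ says that $s^F_{-,N}\colon\rho_{F(N)}\to F\rho_N$ is a morphism of $\cE$. Multiplicativity and then naturality of $c$ give
\[
F(\theta_N)\circ(c_F)_{R\otimes N}\circ\Phi(s^F_{R,N})=(c_{F\rho_N})_R\circ\Phi(s^F_{R,N})=s^F_{\Phi(R),N}\circ\theta_{F(N)}\,.
\]
This is the statement that $\theta$ is a morphism of $\cE$-module functors.
\end{proof}

\begin{proposition}\label{prop:rieffel}
If there is an epimorphism $w\colon R\otimes Q\onto\one$ with $R\in\cM$ and $Q\in\cC$, then $\can$ is an equivalence.
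\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ satisfy $\can(f)=0$. Then $f\otimes R=0$, so $f\circ(X\otimes w)=(Y\otimes w)\circ(f\otimes R\otimes Q)=0$. As $X\otimes w$ is epic, $f=0$. Thus $\can$ is faithful.

Given $\alpha\colon\can(X)\to\can(Y)$, put $h:=(Y\otimes w)\circ(\alpha_R\otimes Q)\colon X\otimes R\otimes Q\to Y$. For $N\in\cM$, Lemma~\ref{lem:rieffel}(i) and the naturality of $\alpha$ yield
\[
h\otimes N=(Y\otimes w\otimes N)\circ\alpha_{R\otimes Q\otimes N}=\alpha_N\circ(X\otimes w\otimes N)\,,
\]
that is, $\can(h)=\alpha\circ\can(X\otimes w)$. By faithfulness, $h$ vanishes on the kernel of $X\otimes w$, so $h=g\circ(X\otimes w)$ for some $g\colon X\to Y$. Since $\can(X\otimes w)$ is pointwise epic, $\alpha=\can(g)$. Thus $\can$ is full.

Finally, set $R':=(\ker w)\otimes R\in\cM$. Then $\ker w$ is a quotient of $R'\otimes Q$, so there is an exact sequence $R'\otimes Q\to R\otimes Q\to\one\to0$. Apply $\can$ and compose with an arbitrary $\Phi\in\Rex_{\cE}(\cM)$. By Lemma~\ref{lem:rieffel}(ii), the result is a pointwise exact sequence
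\[
\can\big(\Phi(R')\otimes Q\big)\to\can\big(\Phi(R)\otimes Q\big)\to\Phi\to0
\]
in $\Rex_{\cE}(\cM)$. By fullness, the first arrow is $\can(u)$ for some $u$. As $\otimes$ is right exact, it follows that $\Phi\cong\can(\operatorname{coker}u)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:multi}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} shows that (a) implies (b). If (b) holds, then $\one$ is a simple object of the abelian category $\cZ(\cC)$. A morphism $\one\to U$ of $\cZ(\cC)$ that is epic in $\cC$ is epic in $\cZ(\cC)$, hence zero or invertible. This is (c).

Assume (c), and choose a simple subobject $L\subseteq\one$. By Propositions~\ref{prop:exact} and~\ref{prop:dual}, the category $\cD:=\Rex_{\cC}(\cM_L)^{\mop}$ is a finite tensor category. The left ideal $\cM_L$ is a finite $\cC$-$\cD$-bimodule category, and $\cD^{\mop}\to\Rex_{\cC}(\cM_L)$ is the identity. Lemma~\ref{lem:trace}, applied to the inclusion of $L$, gives an epimorphism $(P\otimes L)\otimes Q\onto\one$ with $P\otimes L\in\cM_L$. So $\cC\to\Rex_{\cD}(\cM_L)$ is an equivalence by Proposition~\ref{prop:rieffel}, which proves (a).
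\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
One direction is Proposition~\ref{prop:easy}. If $\cZ(\cC)$ is rigid, then $\cC=\bigoplus_i\cC_i$ with each $\cC_i$ simple, by Lemma~\ref{lem:blocks}. Theorem~\ref{thm:main} supplies Morita equivalences $\cM_i$ between the $\cC_i$ and finite tensor categories $\cD_i$. Module functors for either action preserve the summands of $\bigoplus_i\cM_i$, so this is a Morita equivalence between $\cC$ and the finite multitensor category $\bigoplus_i\cD_i$.
\end{proof}

\begin{remark}
If $\one$ is a simple object of $\cC$, then $\cC$ is simple and $\cM_{\one}=\cC$. Propositions~\ref{prop:exact} and~\ref{prop:dual} then show that $\cC\simeq\Rex_{\cC}(\cC)^{\mop}$ is rigid. For the category of bimodules over a simple algebra in a finite tensor category, this is a form of the theorem of \cite{CSZ} that simple algebras are exact. The proof above thus recovers that theorem instead of relying on it.
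\end{remark}

\end{document}
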